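\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Spectral decomposition of integrable modules]
{Spectral decomposition of integrable modules at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The path space of a vertex model decomposes according to the local
energies. We lift this to an orthogonal decomposition of the integrable
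module itself, for every level and every highest weight. This is done
for all rectangular fusion models of $\widehat{sl}_n$ and for their
analogues of types $B$, $C$, $D$. The summands are irreducible and
pairwise inequivalent under an algebra attached to the half-infinite
chain. For $\widehat{sl}_n$ we prove that their characters are all
irreducible Yangian characters if and only if $n=2$ or the model is the
level 1 vector model or its dual. For $A^{(2)}_{2n}$ the construction
gives an action of the Yangian $Y(B_n)$ on the level 1 module, with the
decomposition conjectured by Kirillov, Kuniba and Nakanishi.
\end{abstract}

\maketitle

\section{Introduction}

The corner transfer matrix method expresses the character of an
integrable highest weight module $\cL(\Lambda)$ of an affine Lie algebra
as a sum over the paths of a vertex model. The energy of a path is a
weighted sum of local energies $h_1,h_2,\dots$. Sorting the paths by the
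whole sequence $\vec h=(h_i)$ gives the spectral decomposition of the
path space. Each $\vec h$ then carries a character $\chi_{\vec h}$ of
the underlying simple Lie algebra.

For $\widehat{sl}_2$ these characters were computed at every level in
\cite{ANOT}. The main theorem of Kirillov, Kuniba and Nakanishi
\cite[Theorems 5.5 and 6.5]{KKN1} treats the level 1 vector model of
$\widehat{sl}_n$. It says that $\chi_{\vec h}$ is the skew Schur
function of a border strip, and is the character of an irreducible
module of the Yangian $Y(sl_n)$. Those authors proposed that, in
general, the local energies should describe the commutant of a
non-abelian symmetry of $\cL(\Lambda)$. They anticipated non-tame
Yangian characters at higher levels, and they conjectured an action of
$Y(B_n)$ on the level 1 module of $A^{(2)}_{2n}$
\cite[Conjecture 8.4]{KKN1}.

For $\widehat{sl}_n$ at level 1 the decomposition has since been
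realized by modules; see \cite{Sch,BS,U1} for the Yangian and \cite{Ta}
for the quantum affine algebra. At higher levels, \cite{KKN2} writes
$\chi_{\vec h}$ for the symmetric fusion models as an alternating sum of
skew Schur functions, and leaves its representation-theoretic meaning
open for $n\geq3$. Yangian actions at higher levels are known on
$\widehat{gl}_n$-modules \cite{U2,BMRT}. These modules contain an extra
Heisenberg factor, and their multiplets are in general larger than
$\chi_{\vec h}$. For $A^{(2)}_{2n}$ the tableau sums in question are
known to be irreducible characters by Mukhin and Young \cite{MY}, but we
know of no construction of the conjectured action.

In this paper we prove three results.

First, we decompose $\cL(\Lambda)$ itself into an orthogonal sum of
subspaces $\cL_{\vec h}$ with characters $\chi_{\vec h}$
(Theorem \ref{thm:main}). The level and the highest weight are
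arbitrary. The model may be any rectangular fusion model of
$\widehat{sl}_n$, or one of the corresponding models of types $B$, $C$,
$D$. The $\cL_{\vec h}$ are irreducible and pairwise inequivalent under
an algebra $\cY$ of operators on the half-infinite chain, so the
commutant of $\cY$ consists of the functions of the local energies. In
the case of \cite{KKN1} the Yangian maps to $\cY$, and the
$\cL_{\vec h}$ remain irreducible under it.

Second, we find exactly when the Yangian suffices for $\widehat{sl}_n$
(Theorem \ref{thm:yangian}). All the $\chi_{\vec h}$ of a model are
irreducible Yangian characters only in the cases of \cite{ANOT} and
\cite{KKN1}, up to duality. For every $n\geq3$ and every level at least
$2$, some $\chi_{\vec h}$ belongs to no irreducible Yangian module, tame
or not. A different algebra is therefore necessary.

Third, the same construction gives an action of $Y(B_n)$ on the level 1
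module of $A^{(2)}_{2n}$ with the conjectured decomposition
(Theorem \ref{thm:twisted}).

The method is to cover a Demazure module by vector-valued symmetric
polynomials, and to read the local energies from the gaps between the
leading exponents. The covering comes from fusion products
\cite{FeL,FoL,Ve} and global Demazure modules \cite{DF}. For the level 1
vector model, the filtration by leading monomials is Schur--Weyl dual to
the descent filtration of the coinvariant algebra \cite{GS,ABR}. Local
energies also bound the gaps between exponents in the $q$-wedges of
\cite{KMPY}. The algebra $\cY$ is modelled on Manin's bialgebras
\cite{Man}, as studied by Kriegk and Van den Bergh \cite{KV}.

Section 2 fixes the models, and section 3 relates their local energies
to Demazure crystals. The algebra $\cY$ is introduced in section 4, and
$\cL(\Lambda)$ is decomposed in section 5. Sections 6 and 7 deal with
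$Y(sl_n)$ and with $A^{(2)}_{2n}$. Appendix A contains the fusion
argument.

\section{DJKMO correspondence}

Let the simple Lie algebra $\g$ and the node $r$ be one of
\begin{equation}\label{eq:list}
(sl_n,\ 1\leq r\leq n-1),\quad (B_n,\ 1),\quad (C_n,\ n),\quad
(D_n,\ 1,\,n-1,\,n).
\end{equation}
Let $\theta$ be the highest root, with $(\theta,\theta)=2$, and let
$\omega=\overline\Lambda_r$. Then $(\omega,\alpha_j)=\delta_{jr}$ for
the simple roots of $\g$, and $(\omega,\theta)=1$. Let $I$ be the set of
nodes of the untwisted affine algebra $\widehat\g$. A bar denotes the
classical part of an affine weight. Weights and characters are classical
unless stated otherwise.

The extended affine Weyl group contains a diagram automorphism $\tau$
with $\tau(0)=r$. There is an element $w$ of the Weyl group of $\g$ such
that
\begin{equation}\label{eq:tau}
\overline{\tau\mu}=k\omega+w\overline\mu
\quad\text{for every affine weight $\mu$ of level $k$.}
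\end{equation}

We write $V(\lambda)$ and $B(\lambda)$ for an irreducible $\g$-module
and its crystal. The crystal of $\cL(\Lambda)$ is $B(\Lambda)$, with
highest element $u_\Lambda$. The operator $\tilde f_j$ acts on
$b\otimes b'$ through $b$ if $\varphi_j(b)>\varepsilon_j(b')$, and
through $b'$ otherwise. The \emph{energy} $E$ of a vector or crystal
element of affine weight $\mu$ is the coefficient of $\alpha_0$ in
$\Lambda-\mu$.

Fix a level $l\geq1$ and put $V=V(l\omega)$. We use the
Date--Jimbo--Kuniba--Miwa--Okado correspondence in the following form.

\begin{thm}[\cite{KMN1,KMN2}; see also \cite{ST}]\label{thm:KMN}
There is a finite-dimensional $U'_q(\widehat\g)$-module whose crystal
$B$ has the following properties.
\begin{itemize}
\item[(i)] As a classical crystal, $B=B(l\omega)$.
\item[(ii)] For each dominant $\Lambda$ of level $l$ there is an
isomorphism $B(\Lambda)\simeq B(\tau^{-1}\Lambda)\otimes B$ which takes
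$u_\Lambda$ into $u_{\tau^{-1}\Lambda}\otimes B$.
\item[(iii)] Iterating (ii) identifies $B(\Lambda)$ with the set $\cS$
of paths $s=\cdots\otimes s_2\otimes s_1$ which agree with $u_\Lambda$
at almost all places. There is a function $H$ on $B\otimes B$,
independent of $\Lambda$, such that
\begin{equation}\label{eq:energy}
E(s)=\sum_{i\geq1}i\,(h_i(s)-h_i^0),\qquad
h_i(s)=H(s_{i+1}\otimes s_i),\quad h_i^0=h_i(u_\Lambda).
\end{equation}
\end{itemize}
\end{thm}

Fix $\Lambda$. The \emph{spectrum} $\Sp$ is the set of sequences
$(h_i(s))_{i\geq1}$ with $s\in\cS$. For $\vec h\in\Sp$ let
$\cS_{\vec h}$ be the set of paths with local energies $\vec h$, and put
\[
\chi_{\vec h}=\sum_{s\in\cS_{\vec h}}e^{\wt(s)}.
\]
For $\g=sl_n$ and $r=1$ these are the characters of \cite{KKN2}. In
\cite{KKN1} the chain is read in the opposite direction. Reversing the
alphabet converts one convention into the other and leaves
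$\chi_{\vec h}$ unchanged.

\section{Local energies and Demazure crystals}

The results of this section are close to those of \cite{KMOU,ST}. We
prove them in the form needed for an arbitrary $\Lambda$.

Put $\lambda_N=\overline{\tau^{-N}\Lambda}$. The elements of energy $0$
in $B(\tau^{-N}\Lambda)$ form $B(\lambda_N)$, so that
\[
\cS_N=B(\lambda_N)\otimes B^{\otimes N}
\]
is a subset of $\cS$. We number its factors $N+1,N,\dots,1$ from left to
right.

\begin{defn}
A component of highest weight $\nu$ in $B(\lambda)\otimes B$, or in
$V(\lambda)\otimes V$, has \emph{depth}
$(\omega,\lambda+l\omega-\nu)\in\mathbb Z_{\geq0}$. For $s\in\cS_N$ and
$1\leq i\leq N$, let $d_i(s)$ be the depth of the component containing
the pair formed by the factors $i+1$ and $i$ of $s$.
\end{defn}

For $\Sigma\subsetneq I$ and a subset $Z$ of a crystal, let
$\cF_\Sigma Z$ be the closure of $Z$ under the $\tilde f_j$ with
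$j\in\Sigma$. Put $\cF^j=\cF_{I\setminus\{j\}}$. We recall the following
from \cite{Ka}. A Demazure crystal $Z$, such as $\{u_\Lambda\}$, has the
affine character of its Demazure module, and $Z\cup\{0\}$ is stable
under all $\tilde e_j$. The set $\cF_\Sigma Z$ is again a Demazure
crystal, and its module is stable under the subalgebra attached to
$\Sigma$. Its character is obtained from that of $Z$ by the Demazure
operator of the longest element for $\Sigma$.

For a Demazure crystal $Z$ we have
\begin{equation}\label{eq:closure}
\cF_\Sigma(Z\otimes B)=(\cF_\Sigma Z)\otimes B.
\end{equation}
Indeed, the right hand side is a union of $\Sigma$-components. The first
factor of a $\Sigma$-highest element is $\Sigma$-highest, and so lies in
$Z$.

\begin{lem}\label{lem:onestep}
(i) $\cF^0\cF^r\{u_\Lambda\}=\cS_1$.

(ii) On a component of $\cS_1$ of depth $d$ the energy is $c-d$, where
$c=(\omega,\lambda_1+l\omega-\lambda_0)$. In particular $B(\lambda_0)$
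is the only component of maximal depth.
\end{lem}

\begin{proof}
By \eqref{eq:tau}, relabelling the arrows of $B$ by a power of $\tau$
does not change its character. The relabelled crystal is therefore again
$B(l\omega)$ classically. Thus $B$ is connected as an
$(I\setminus\{r\})$-crystal. Its lowest element is the element $b_+$ of
weight $l\omega$, since $\tilde f_jb_+=0$ for $j\neq r$.

Let $Z=\cF^r\{u_\Lambda\}$. It is $B(\lambda_1)$ with the arrows
relabelled by $\tau$, so $\ch Z=e^{l\omega}\ch V(\lambda_1)$. The number
$(\omega,\wt)$ increases by $1$ under $\tilde f_0$, and is unchanged
under $\tilde f_j$ for $j\neq0,r$. Hence it takes its maximum
$(\omega,l\omega+\lambda_1)$ at the $(I\setminus\{r\})$-lowest element
of $Z$. By the tensor product rule this element has the form
$y\otimes b_+$ with $y\in\cF^r\{u_{\tau^{-1}\Lambda}\}$. So
$(\omega,\wt y)=(\omega,\lambda_1)$. It follows that $y$ is reached
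without using $\tilde f_0$, that is, $y\in B(\lambda_1)$.

The set $\cS_1\cup\{0\}$ is stable under all $\tilde e_j$, and under
$\tilde f_j$ for $j\neq0$. Therefore $\cF^0Z\subset\cS_1$. The Demazure
operator for $I\setminus\{0\}$ is linear over the Weyl group invariants,
so $\ch\cF^0Z=\ch V\,\ch V(\lambda_1)$. This proves (i).

By (i), the highest element of each classical component of $\cS_1$ lies
in $Z$. On $Z$ the energy counts the $\tilde f_0$'s, so it equals
$(\omega,\wt-\lambda_0)$. This proves (ii).
\end{proof}

\begin{prop}\label{prop:demazure}
(i) $\cS_N$ is the crystal of a Demazure module
$D_N=U(\g[t])v_N\subset\cL(\Lambda)$, where $v_N$ is an extremal vector
of weight $\lambda_N+Nl\omega$.

(ii) $\cS_N=\{s\in\cS\mid h_i(s)=h_i^0\text{ for all }i>N\}$.

(iii) For fixed $N$ there are constants $c_1,\dots,c_N$ such that, on
$\cS_N$,
\[
h_i(s)-h_i^0=c_i-d_i(s),\qquad E(s)=E(v_N)-\sum_{i=1}^N i\,d_i(s).
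\]
Moreover $d_N(s)\leq c_N$, with equality if and only if
$s\in\cS_{N-1}$.
\end{prop}

\begin{proof}
(i) Put $j_k=\tau^k(0)$. The proof of Lemma \ref{lem:onestep}(i) applies
after relabelling all arrows by a power of $\tau$. It gives
\[
\cF^{j_{N-1}}\cF^{j_N}\{u_\Lambda\}
=\bigl(\cF^{j_{N-1}}\{u_{\tau^{-1}\Lambda}\}\bigr)\otimes B.
\]
By \eqref{eq:closure} and induction on $N$ we get
$\cF^{j_0}\cdots\cF^{j_N}\{u_\Lambda\}=\cS_N$. The corresponding
Demazure module is $\g$-stable, so it is generated over $\g[t]$ by an
extremal vector of dominant weight. This vector is killed by
$\mathfrak n_+[t]$, so its weight is the greatest weight of $\cS_N$.

(ii) By \eqref{eq:energy} for $\tau^{-N}\Lambda$, a path lies in $\cS_N$
if and only if $\sum_{i>N}(i-N)(h_i-h_i^0)=0$. Lemma
\ref{lem:onestep}(i) gives $\cS_N\subset\cS_{N+1}$. So for $s\in\cS_N$
this sum also vanishes when $N$ is increased. Taking second differences
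gives $h_i=h_i^0$ for $i>N$. The converse is clear.

(iii) The statements about $i=N$ are Lemma \ref{lem:onestep}(ii) for the
weight $\tau^{1-N}\Lambda$. Next apply that lemma to the weight
$\tau^2(l\Lambda_0)$. For this weight $\cS_1\subset\cS_2=B\otimes B$,
and the two sets have the same cardinality. Hence the sum of $H$ and the
depth is constant on $B\otimes B$, which settles $i<N$. Finally all
$d_i$ vanish on the element of greatest weight, so the formula for $E$
follows from \eqref{eq:energy}.
\end{proof}

Let $\Sp_N$ be the set of $\vec h\in\Sp$ with $h_i=h_i^0$ for $i>N$. An
element of $\Sp_N$ is determined by its \emph{depth vector}
$d=(d_1,\dots,d_N)$.

\section{The symmetry algebra of the half-infinite chain}

Put $X_N=V(\lambda_N)\otimes V^{\otimes N}$. For $1\leq i\leq N$ let
$F_i^m\subset X_N$ be the sum of the components of depth at most $m$ in
the factors $i+1$ and $i$, tensored with the remaining factors. For
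$d\in\mathbb Z_{\geq0}^N$ define
\[
K_d=\bigcap_{i=1}^NF_i^{d_i},\qquad
T_d=K_d\Big/\sum_{i:\,d_i>0}K_{d-\mathbf 1_i},
\]
where $\mathbf 1_i$ is the $i$th unit vector. Projecting
$V(\lambda_{N+1})\otimes V$ onto its deepest component $V(\lambda_N)$
gives a map $p:X_{N+1}\to X_N$, unique up to a scalar.

\begin{prop}\label{prop:basis}
The spaces $X_N$ have weight bases $\{G(s)\mid s\in\cS_N\}$ such that
$F_i^m$ is spanned by the $G(s)$ with $d_i(s)\leq m$. Suitably
normalized, $p$ sends $G(s)$ to $G(s)$ if $s\in\cS_N$, and to $0$
otherwise.
\end{prop}

\begin{proof}
We use the following properties of Lusztig's based modules over
$U_q(\g)$ \cite[Chapter 27]{Lu}, with the coproduct chosen to match our
tensor product rule.
\begin{itemize}
\item[(a)] An irreducible module with its canonical basis is based, and
every irreducible based module is of this form. A tensor product of
based modules is based, with basis indexed by the tensor product of the
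crystals. This construction is associative.
\item[(b)] Take a set of dominant weights which is closed upwards in the
dominance order. The sum of the corresponding isotypic components of a
based module is spanned by the basis vectors in the corresponding
components of the crystal.
\item[(c)] If a submodule is spanned by basis vectors, then it and the
quotient are based. The inclusion and the projection send basis vectors
to basis vectors or to $0$. By the uniqueness of the bases in (a), this
remains true after tensoring with a based module on either side.
\end{itemize}
Let $G(s)$ be the basis of $X_N$ given by (a), specialized at $q=1$. The
condition of having depth at most $m$ is closed upwards. So (b) and (c)
give the first assertion. The kernel of $p$ is one of the spaces
$F_{N+1}^m$, so (a) and (c) give the second.
\end{proof}

Let $\vec h\in\Sp_N$ have depth vector $d$. Then $K_d$ is spanned by the
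$G(s)$ with $h_i(s)\geq h_i$ for all $i$. The quotient $T_d$ has the
basis $\{G(s)\mid s\in\cS_{\vec h}\}$. The maps $p$ identify these
quotients for different $N$, and we denote them by $T_{\vec h}$. Thus
\begin{equation}\label{eq:chT}
\ch T_{\vec h}=\chi_{\vec h}.
\end{equation}
If $d$ is not a depth vector, then $T_d=0$.

\begin{defn}
The algebra $\cY$ consists of the sequences $(y_N)_{N\geq0}$, with
$y_N\in\operatorname{End}X_N$, such that $y_N$ preserves every $F_i^m$
and $py_{N+1}=y_Np$.
\end{defn}

Thus $\cY$ is the algebra of operators on the half-infinite chain which
lower no local energy. It contains the image of $U(\g)$ and acts on each
$T_{\vec h}$. By Proposition \ref{prop:basis}, an operator on $X_{N+1}$
preserving the filtrations descends to such an operator on $X_N$. To
give an element of $\cY$ it is therefore enough to give compatible $y_N$
for infinitely many $N$.

\begin{prop}\label{prop:irreducible}
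The $\cY$-modules $T_{\vec h}$, $\vec h\in\Sp$, are irreducible and
pairwise inequivalent.
\end{prop}

\begin{proof}
Let $s,s'\in\cS_{\vec h}$. If $\vec h\in\Sp_N$, let $y_N$ send $G(s')$
to $G(s)$ and the other basis vectors to $0$. Otherwise let $y_N=0$.
This is an element of $\cY$ by Proposition \ref{prop:basis}. It acts as
a matrix unit on $T_{\vec h}$ and as $0$ on every other $T_{\vec h'}$.
\end{proof}

\begin{rem}
Let $\Pi_d$ be the projection of $V\otimes V$ onto the components of
depth $d$. Consider the bialgebra generated by the entries of a matrix
$\mathsf T$, with the quadratic relations
$\Pi_{d'}(\mathsf T\otimes\mathsf T)\Pi_d=0$ for $d'>d$. If
$\lambda_N=0$, the operators on $X_N$ preserving the filtrations form
the dual of its part of degree $N$. For a filtration with two steps this
is Manin's bialgebra \cite{Man}. In that case the analogue of
Proposition \ref{prop:irreducible} for finite chains is in \cite{KV}.
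\end{rem}

\section{Spectral decomposition of the module}

Fix $N$, write $z=(z_1,\dots,z_N)$, and put $z_{N+1}=0$. Let $\g[t]$ act
on $X_N[z]$ by
\[
x\otimes f(t)\longmapsto\sum_{i=1}^{N+1}f(z_i)\,x^{(i)},
\]
where $x^{(i)}$ acts on the $i$th factor. Let $\mathbf v\in X_N$ be the
product of the highest weight vectors, and put
\[
\DD=U(\g[t])\mathbf v\subset X_N[z].
\]
This module is graded by the degree in $z$. For $\lambda_N=0$ it is a
global Demazure module in the sense of \cite{DF}. Let $R$ be the ring of
symmetric polynomials in $z$.

\begin{lem}\label{lem:vanish}
(i) $\DD$ is stable under multiplication by $R$.

(ii) Each $f\in\DD$ is invariant under simultaneous permutations of the
variables and of the factors $1,\dots,N$.

(iii) Let $f\in\DD$ and $1\leq i\leq N$. A component of $f$ of depth $m$
in the factors $i+1$ and $i$ is divisible by $(z_i-z_{i+1})^m$.
\end{lem}

\begin{proof}
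For $k\geq1$, a suitable Cartan element times $t^k$ multiplies
$\mathbf v$ by $z_1^k+\dots+z_N^k$. This gives (i), and (ii) is clear.

The condition in (iii) holds for $\mathbf v$, so we check that $\g[t]$
preserves it. Write
\[
z_i^kx^{(i)}+z_{i+1}^kx^{(i+1)}
=z_{i+1}^k(x^{(i)}+x^{(i+1)})+(z_i^k-z_{i+1}^k)x^{(i)}.
\]
The first term, and the operators on the other factors, preserve each
component. The operators $x^{(i)}$ map a component $V(\nu)$ into a
quotient of $\g\otimes V(\nu)$. The highest weights of the latter differ
from $\nu$ by a root or by $0$. So $x^{(i)}$ raises the depth by at most
$1$, and its coefficient is divisible by $z_i-z_{i+1}$.
\end{proof}

\begin{lem}\label{lem:fusion}
There is a surjective $\g[t]$-homomorphism $\pi:\DD\to D_N$ with
$\pi(\mathbf v)=v_N$. It kills $\sigma\DD$ for every $\sigma\in R$
without constant term. Homogeneous elements of $\DD$ whose images form a
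basis of $D_N$ are linearly independent over $\CC[z]$.
\end{lem}

This is the fusion product argument of \cite{FoL}, and we give it in
Appendix A. Note that $\pi$ takes degree $k$ to energy $E(v_N)-k$.

We order the monomials of each degree reverse lexicographically:
$z^a<z^b$ if $a_i>b_i$ at the last place where $a$ and $b$ differ. This
order is compatible with multiplication. By Lemma \ref{lem:vanish}(ii),
the exponent of the greatest monomial of a nonzero homogeneous $f\in\DD$
is a partition.

Let $\eta=(\eta_1,\dots,\eta_N)$ be a partition. Let $\DD^{\leq\eta}$ be
the space of elements of $\DD$ of degree $|\eta|$ whose monomials are
all at most $z^\eta$, and define $\DD^{<\eta}$ likewise. Denote their
images under $\pi$ by $D_N^{\leq\eta}$ and $D_N^{<\eta}$. All four
spaces are $\g$-modules. Partitions correspond to vectors
$d\in\mathbb Z_{\geq0}^N$ by
\begin{equation}\label{eq:gaps}
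d_i=\eta_i-\eta_{i+1},\qquad \eta_{N+1}=0,
\end{equation}
and then $|\eta|=\sum_i i\,d_i$.

\begin{prop}\label{prop:leading}
(i) Taking the coefficient of $z^\eta$ gives an isomorphism
$\DD^{\leq\eta}/\DD^{<\eta}\simeq K_d$.

(ii) It induces an isomorphism $D_N^{\leq\eta}/D_N^{<\eta}\simeq T_d$.

(iii) For $N\geq1$, the sum of the $D_N^{\leq\eta}$ with
$\eta_N\geq c_N$ is $D_{N-1}$.
\end{prop}

\begin{proof}
(i) Let $f\in\DD^{\leq\eta}$, and let $k$ be its coefficient at
$z^\eta$. Fix $i<N$. Collect the terms of $f$ in which the variables
other than $z_i,z_{i+1}$ have the same exponents as in $z^\eta$. They
give a form of degree $\eta_i+\eta_{i+1}$ in $z_i,z_{i+1}$. By the
choice of order, every exponent of $z_{i+1}$ in it is at least
$\eta_{i+1}$. By symmetry the same holds for $z_i$. The form is
therefore
\[
(z_iz_{i+1})^{\eta_{i+1}}\,g(z_i,z_{i+1}),\qquad \deg g=d_i.
\]
By Lemma \ref{lem:vanish}(iii), a component of $g$ of depth $m$ is
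divisible by a form of degree $m$. It thus vanishes if $m>d_i$, and
$k\in F_i^{d_i}$. For $i=N$, a component of $f$ of depth $m$ is
divisible by $z_N^m$, so $k\in F_N^{d_N}$. Hence the coefficient map is
an injection of $\DD^{\leq\eta}/\DD^{<\eta}$ into $K_d$.

Put $(q)_N=\prod_{i=1}^N(1-q^i)$. By Proposition \ref{prop:basis}, the
Hilbert series of $\DD$ is now bounded above, coefficient by
coefficient, by
\begin{equation}\label{eq:hilbert}
\sum_d q^{\sum_i id_i}\dim K_d
=\frac1{(q)_N}\sum_{s\in\cS_N}q^{\sum_i id_i(s)}.
\end{equation}
On the other hand, Proposition \ref{prop:demazure} shows that a basis of
$D_N$ lifts to homogeneous elements of $\DD$ of degrees
$\sum_i id_i(s)$, $s\in\cS_N$. By Lemmas \ref{lem:vanish}(i) and
\ref{lem:fusion} they generate a free $R$-submodule of $\DD$. Its
Hilbert series is the right hand side of \eqref{eq:hilbert}. So every
one of the injections is onto.

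(ii) By (i), $\pi$ induces a surjection
$K_d\to D_N^{\leq\eta}/D_N^{<\eta}$. Let $k\in K_{d-\mathbf 1_i}$. Again
by (i), $k$ is the coefficient of $z^\eta/(z_1\cdots z_i)$ in some
$f\in\DD^{\leq\eta-(1^i)}$. The $i$th elementary symmetric polynomial
$\sigma_i$ has greatest monomial $z_1\cdots z_i$. So $\sigma_if$ lies in
$\DD^{\leq\eta}$, has coefficient $k$ at $z^\eta$, and is killed by
$\pi$. The surjection therefore factors through $T_d$. Since
$\sum_d\dim T_d=|\cS_N|=\dim D_N$, all the resulting maps are
bijective.

(iii) The sum in question is $\pi(\DD\cap z_N^{c_N}X_N[z])$, so it is a
$\g[t]$-submodule of $\cL(\Lambda)$. By (ii) and Proposition
\ref{prop:demazure}(iii), it has the affine character of $D_{N-1}$.
Extremal weights have multiplicity one, so it contains $v_{N-1}$. Hence
it equals $D_{N-1}$.
\end{proof}

Recall that $\cL(\Lambda)$ has a positive definite contravariant
Hermitian form, unique up to a scalar \cite[Theorem 11.7]{Kac}.

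\begin{defn}
For $\vec h\in\Sp$, let $N$ be minimal with $\vec h\in\Sp_N$. Let $\eta$
correspond to the depth vector of $\vec h$ by \eqref{eq:gaps}. We define
$\cL_{\vec h}$ as the orthogonal complement of $D_N^{<\eta}$ in
$D_N^{\leq\eta}$. For $N=0$ this means $\cL_{\vec h}=D_0$.
\end{defn}

We come to the first part of the main result.

\begin{thm}\label{thm:main}
Let $(\g,r)$ be as in \eqref{eq:list}, and let $\Lambda$ be a dominant
weight of any level $l\geq1$.

(i) There is an orthogonal decomposition into $\g$-modules
\[
\cL(\Lambda)=\bigoplus_{\vec h\in\Sp}\cL_{\vec h},\qquad
D_N=\bigoplus_{\vec h\in\Sp_N}\cL_{\vec h}.
\]
The summand $\cL_{\vec h}$ has energy $\sum_i i(h_i-h_i^0)$ and
character $\chi_{\vec h}$.

(ii) The leading coefficient gives isomorphisms
$\cL_{\vec h}\simeq T_{\vec h}$. They define an action of $\cY$ on
$\cL(\Lambda)$ which extends that of $\g$. The $\cL_{\vec h}$ are
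irreducible and pairwise inequivalent under this action.

(iii) Let $\hat h_i$ act on $\cL_{\vec h}$ by the scalar $h_i$. The
$\hat h_i$ are commuting Hermitian operators with joint spectrum $\Sp$,
and the energy operator is $\sum_i i(\hat h_i-h_i^0)$. The commutant of
$\cY$ consists of the functions of the $\hat h_i$.
\end{thm}

\begin{proof}
In each degree, the partitions with $\eta_N\geq c_N$ precede all the
others. By Proposition \ref{prop:leading}(iii) they account for
$D_{N-1}$. By Propositions \ref{prop:demazure}(iii) and
\ref{prop:leading}(ii), the remaining nonzero steps of the filtration
correspond to the elements of $\Sp_N\setminus\Sp_{N-1}$. So the
orthogonal complement of $D_{N-1}$ in $D_N$ is the orthogonal sum of the
$\cL_{\vec h}$ for these $\vec h$. Since $\cS=\bigcup_N\cS_N$, we have
$\cL(\Lambda)=\bigcup_ND_N$. This gives the decomposition.

Proposition \ref{prop:leading}(ii) gives $\cL_{\vec h}\simeq T_{\vec h}$,
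so the character is \eqref{eq:chT}. The energy is $E(v_N)-|\eta|$, which
has the stated value by Proposition \ref{prop:demazure}(iii). Rescaling
$v_N$ or $\mathbf v$ only rescales the isomorphism, and does not affect
the transported action. The remaining statements follow from Proposition
\ref{prop:irreducible} and Schur's lemma.
\end{proof}

\section{Yangian characters}

We recall some facts about the Yangian $Y(\g)$, in a form which also
covers $\g=B_n$. It is generated by $\g$ and by elements $J(x)$,
$x\in\g$, which transform under the adjoint representation. The
coproduct is
\[
\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega],
\]
where $\Omega$ is the Casimir tensor. Let $M$ be the vector
representation of $sl_n$, or the vector or spin representation of $B_n$.
Then $J(x)=cx$ defines a $Y(\g)$-module $M[c]$ \cite{Dr1}.

Let $\Omega_\nu$ be the eigenvalue of $\Omega$ on a component $V(\nu)$
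of $M[c]\otimes M'[c']$. The part of $J(x)$ from $V(\nu)$ to a different
component $V(\nu')$ is the corresponding part of $x\otimes1$, multiplied
by
\begin{equation}\label{eq:offdiagonal}
c-c'+\tfrac12(\Omega_\nu-\Omega_{\nu'}).
\end{equation}
For a vector representation $V$, the operator $x\otimes1-1\otimes x$
maps the top component of $V\otimes V$ into $\bigwedge^2V$, where
$\Omega$ is smaller by $2$. So the top component of $V[c-1]\otimes V[c]$
is a submodule.

We also use Drinfel'd's generators $x^\pm_{jk}$ and $\xi_{jk}$
\cite{Dr2}, with $[\xi_{i0},x^\pm_{jk}]=\pm(\alpha_i,\alpha_j)x^\pm_{jk}$.
Put $\xi_j(u)=1+\sum_k\xi_{jk}u^{-k-1}$ and
$\rho_j=(\alpha_j,\alpha_j)/2$. An \emph{$\ell$-weight} is a joint
generalized eigenvalue $\psi=(\psi_j(u))$ of the $\xi_j(u)$. The
$\ell$-weights of a tensor product are the products of those of the
factors \cite{Kn}. The highest $\ell$-weight of a finite-dimensional
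irreducible module is \emph{dominant}, which means that
$\psi_j=P_j(u+\rho_j)/P_j(u)$ for monic polynomials $P_j$ \cite{Dr2}.

For $f=\sum f_kt^k$ put $x_j^\pm(f)=\sum f_kx^\pm_{jk}$. Let $v$ be an
eigenvector of $\ell$-weight $\psi$ which is killed by $x^+_{jk}$ for
all $k$. The defining relations give
\begin{equation}\label{eq:lowering}
\begin{split}
\xi_i(u)\,x_j^-(f)v&=\psi_i(u)\,x_j^-\!\left(
\frac{u-t-(\alpha_i,\alpha_j)/2}{u-t+(\alpha_i,\alpha_j)/2}\,f\right)v,\\
x_j^+(g)\,x_j^-(f)v&=\operatorname{res}\bigl(f(t)g(t)\psi_j(t)\bigr)\,v,
\end{split}
\end{equation}
where res is the coefficient of $t^{-1}$ at infinity. Let $A_{j,a}^{-1}$
be the $\ell$-weight whose $i$th component is the fraction in the first
line at $t=a$.

Let $Y_{j,m}$ be the $\ell$-weight with $j$th component
$(4u-m+2\rho_j)/(4u-m-2\rho_j)$ and all other components $1$. A monomial
in the $Y_{j,m}$ is dominant when it has no negative exponent. After a
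shift of $u$ independent of $j$, a module $M[c]$ of highest weight
$\overline\Lambda_j$ has highest $\ell$-weight $Y_{j,4c}$ \cite{CP}. For
$sl_n$, \eqref{eq:lowering} shows that the $\ell$-weights of $V[-i]$ are
\begin{equation}\label{eq:box}
[a]_i=Y_{a,\,2a-2-4i}\,Y^{-1}_{a-1,\,2a-4i},\qquad 1\leq a\leq n,
\end{equation}
where $Y_{0,m}=Y_{n,m}=1$.

The next proposition shows that Theorem \ref{thm:main} contains the
irreducibility theorem of \cite{KKN1}. Its conclusion about
$\cL(\Lambda)$ is known \cite{U1}. We include the proof because section
7 uses the same count.

\begin{prop}\label{prop:levelone}
Let $\g=sl_n$ and $l=r=1$. There is a homomorphism $Y(sl_n)\to\cY$ under
which the $\cL_{\vec h}$ are irreducible and pairwise inequivalent.
\end{prop}

\begin{proof}
For $N$ with $\lambda_N=0$, regard $X_N$ as
$V[-N]\otimes\cdots\otimes V[-1]$. Each $F_i^m$ is a submodule. The map
$X_{N+n}\to X_N$ replaces the first $n$ factors by their quotient
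$\bigwedge^nV$, which is a trivial module. So these actions define a
homomorphism to $\cY$.

The $\ell$-weights of $X_N$ are the products $\prod_i[a_i]_i$. For
$a>1$, the negative factor of $[a]_i$ can only be cancelled by
$[a-1]_{i-1}$. So the product is dominant exactly when $a_1\cdots a_N$
is a concatenation of blocks $1\,2\cdots m$. Such words correspond to
the compositions of $N$ with parts at most $n$, as do the elements of
$\Sp_N$ \cite[Proposition 3.1]{KKN1}. Their monomials are distinct,
since a monomial records the lengths and positions of the blocks with
$m<n$.

Hence $X_N$ has at most $|\Sp_N|$ composition factors, and no two of
them are isomorphic. It also has a filtration whose quotients are the
$|\Sp_N|$ nonzero modules $T_{\vec h}$. The proposition follows.
\end{proof}

To treat the other models we need a restriction which holds for all
irreducible modules.

\begin{lem}\label{lem:inequality}
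Let $M$ be a finite-dimensional irreducible $Y(sl_n)$-module, $n\geq3$,
of highest weight $\lambda$. If $M_{\lambda-\alpha_1}\neq0$, then
\[
\dim M_{\lambda-\alpha_1-\alpha_2}
>\dim M_{\lambda-\alpha_1}\cdot\dim M_{\lambda-\alpha_2}.
\]
\end{lem}

\begin{proof}
Let $v$ be as in \eqref{eq:lowering}. By the first formula, the $f$ with
$x_j^-(f)v=0$ form an ideal of $\CC[t]$. By the second, they are
divisible by the denominator of $\psi_j$. Thus a pole $a$ of $\psi_j$ of
order $k$ produces the $\ell$-weight $\psi A_{j,a}^{-1}$ with
multiplicity at least $k$.

Now let $v$ be the highest vector of $M$, and $\psi$ its $\ell$-weight.
If $f$ is divisible by the denominator of $\psi_j$, then $x_j^-(f)v$ is
killed by all raising operators, and so is $0$. Hence the multiplicities
above are exact, and $\dim M_{\lambda-\alpha_j}$ is the number of poles
of $\psi_j$, counted with order.

The space $M_{\lambda-\alpha_1}$ is killed by all $x^+_{2k}$. Choose a
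complete flag $(U_m)$ in it which is stable under the $\xi_i(u)$, and
put $Z_m=\sum_fx_2^-(f)U_m$. Then $x_2^+(g)Z_m\subset U_m$. For a vector
of $U_m$, the two formulas \eqref{eq:lowering} with $j=2$ hold modulo
$Z_{m-1}$ and $U_{m-1}$ respectively. So the first paragraph applies to
each quotient $Z_m/Z_{m-1}$.

Let $a$ and $b$ be poles of $\psi_1$ and $\psi_2$, of orders $k$ and
$k'$. Then $k$ steps of the flag have the $\ell$-weight
$\psi A_{1,a}^{-1}$, whose second component is
\begin{equation}\label{eq:second}
\psi_2(u)\,\frac{u-a+1/2}{u-a-1/2}.
\end{equation}
If $b\neq a-1/2$, it follows that $\psi A_{1,a}^{-1}A_{2,b}^{-1}$ has
multiplicity at least $kk'$. Exchanging the two nodes gives the same
conclusion if $a\neq b-1/2$. At least one of these two conditions holds.
Different pairs $(a,b)$ give different $\ell$-weights, because the
coefficients of $u^{-2}$ determine $2a-b$ and $2b-a$. This proves the
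inequality with $\geq$.

Finally choose, among the poles of $\psi_1$ and $\psi_2$, one of
greatest real part. By symmetry we may assume it is a pole $a$ of
$\psi_1$. A root of $P_2$ of greatest real part is a pole of $\psi_2$,
so no root of $P_2$ has real part greater than that of $a$. Hence
$a+1/2$ is neither a zero nor a pole of $\psi_2$. It is then a pole of
\eqref{eq:second}, and the pair $(a,a+1/2)$ gives one more
$\ell$-weight.
\end{proof}

We can now prove the second part of the main result.

\begin{thm}\label{thm:yangian}
Let $\g=sl_n$, and fix $r$ and $l$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $\Lambda$ of level $l$ and every $\vec h\in\Sp$,
$\chi_{\vec h}$ is the character of an irreducible $Y(sl_n)$-module.
\item[(b)] Either $n=2$, or $l=1$ and $r\in\{1,n-1\}$.
\end{itemize}
\end{thm}

\begin{proof}
The diagram automorphism of $sl_n$ exchanges $r$ and $n-r$ and preserves
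(a). For $l=r=1$, (a) holds by Proposition \ref{prop:levelone}. For
$n=2$, each $\chi_{\vec h}$ is a product of irreducible $sl_2$
characters \cite[Theorem 4.2]{ANOT}. It is thus the character of a
tensor product of evaluation modules at generic points, which is
irreducible.

Suppose that (b) fails. We take $\Lambda=\tau^N(l\Lambda_0)$, so that
$\cS_N=B^{\otimes N}$. By Proposition \ref{prop:demazure}, fixing
$d_1,\dots,d_{N-1}$ cuts out a single set $\cS_{\vec h}$. There are
three cases.

\emph{Case 1: $r=1$, $l\geq2$, $n\geq3$.}
Take $N=3$ and $d_1=d_2=l-1$, so that both adjacent pairs lie in the
component of shape $(l+1,l-1)$. Place a row $b$ above a row $b'$,
shifted $m$ boxes to the right. By \cite[Section 2.3]{KKN2}, the result
is semistandard if and only if $b\otimes b'$ lies in a component of
shape $(l+j,l-j)$ with $j\leq m$. Inclusion and exclusion give
\[
\chi_{\vec h}=s_{(l+2,l+1,l)/(2,1)}-s_{(l+1,l,l)/(1)}
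-s_{(l+1,l+1,l)/(1,1)}+s_{(l,l,l)}.
\]
By the Littlewood--Richardson rule the first term is
\[
s_{(l+2,l,l-2)}+s_{(l+2,l-1,l-1)}+s_{(l+1,l+1,l-2)}
+2s_{(l+1,l,l-1)}+s_{(l,l,l)},
\]
and each subtracted term is $s_{(l+1,l,l-1)}+s_{(l,l,l)}$. Therefore
\begin{equation}\label{eq:counter}
\chi_{\vec h}=s_\lambda+s_{\lambda-\alpha_1}+s_{\lambda-\alpha_2},
\qquad\lambda=(l+2,l,l-2).
\end{equation}
The weights $\lambda-\alpha_1$ and $\lambda-\alpha_2$ have multiplicity
$2$ in \eqref{eq:counter}. The weight $\lambda-\alpha_1-\alpha_2$ has
multiplicity $2+1+1=4$. By Lemma \ref{lem:inequality}, $\chi_{\vec h}$
is not an irreducible character.

\emph{Case 2: $2\leq r\leq n-2$, $l\geq2$.}
Take $N=2$ and $d_1=2$. By the Littlewood--Richardson rule, $V\otimes V$
has exactly two components of depth $2$. Their shapes are
\[
((2l)^{r-1},2l-2,2),\qquad((2l)^{r-2},2l-1,2l-1,1,1).
\]
The highest weights differ by $\alpha_{r-1}+\alpha_{r+1}$, which is not
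a root. So neither component occurs in the tensor product of $\g$ with
the other. In any Yangian module with this character, both components
are therefore stable under the $J(x)$.

\emph{Case 3: $2\leq r\leq n-2$, $l=1$.}
Take $N=3$ and $d_1=d_2=1$. Put $b=\tilde f_rb_+$. The pair
$b_+\otimes b$ has depth $1$, and so has
\[
b\otimes\tilde f_{r\pm1}b=\tilde f_r\tilde f_{r\pm1}(b_+\otimes b).
\]
Hence both weights $3\omega-2\alpha_r-\alpha_{r\pm1}$ occur in
$\chi_{\vec h}$. A weight of $B^{\otimes3}$ above both of them has the
form $3\omega-k\alpha_r$, so it belongs to an element of
$\{b_+,b\}^{\otimes3}$. The only pair of depth $1$ in
$\{b_+,b\}^{\otimes2}$ is $b_+\otimes b$, so no such element has
$d_1=d_2=1$. Thus $\chi_{\vec h}$ has no greatest weight, whereas an
irreducible character has one.
\end{proof}

For $n=3$ the character \eqref{eq:counter} is $27+10+\overline{10}$. It
occurs at energy $3$ in $\cL(l\Lambda_0)$ for every $l\geq2$.

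\section{The twisted model $A^{(2)}_{2n}$}

In this section $\g=B_n$ with $n\geq2$, regarded as a subalgebra of
$A^{(2)}_{2n}$ as in \cite[Section 8]{KKN1}. Thus
$\alpha_0=\delta-2\epsilon_1$, where the $\epsilon_i$ are orthonormal,
and the level 1 module is $\cL(\Lambda_n)$. Let
$S=V(\overline\Lambda_n)$ be the spin representation. Let $V$ be the
vector representation, with basis $e_a$ of weight $\epsilon_a$ indexed
by
\[
1\prec\dots\prec n\prec0\prec\bar n\prec\dots\prec\bar1 .
\]
Its invariant form is $(e_a,e_b)=\delta_{a\bar b}$, where $\bar0=0$. The
part of $A^{(2)}_{2n}$ of nonnegative degree is, up to the centre and
the derivation, the algebra $\mathfrak c$ of traceless elements in the
span of the matrices
\[
E_{ab}(f)=E_{ab}\,f(t)-E_{\bar b\bar a}\,f(-t),\qquad f\in\CC[t].
\]

The crystal $B$ is that of $V$, with one $0$-arrow from $\bar1$ to $1$.
Parts (ii) and (iii) of Theorem \ref{thm:KMN} hold for
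$\Lambda=\Lambda_n$ and $\tau=\mathrm{id}$ \cite{KMN1,KMPY}. The ground
state is $\cdots\otimes0\otimes0$. The function $H$ is $1$ on the top
component of $B\otimes B$ and $0$ elsewhere. The substitution
$a\mapsto\bar a$ gives the conventions of \cite{KKN1}. By section 8 of
that paper, $\Sp$ consists of all sequences in $\{0,1\}$ with finitely
many $1$'s, and $\chi_{\vec h}$ is the border strip character
$s^{\rm L}_{\kappa(\vec h)}$.

We put $\lambda_N=\overline\Lambda_n$ for all $N$, and replace $l\omega$
by $\epsilon_1$ and $\g[t]$ by $\mathfrak c$. The algebra $\mathfrak c$
acts on the $i$th factor of $X_N[z]$ by evaluation at $z_i$. On $S$ this
makes sense because its value at $0$ lies in $\g$. In $V\otimes V$ and
$S\otimes V$ we give depth $0$ to the top component and depth $1$ to the
others.

\begin{prop}\label{prop:twisted}
With these conventions, Theorem \ref{thm:main} holds for
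$\cL(\Lambda_n)$.
\end{prop}

\begin{proof}
We check the statements on which its proof depends.

Consider Proposition \ref{prop:demazure}. Part (ii) holds because
$h_i\geq0=h_i^0$. Part (iii) holds with $h_i=1-d_i$. For $i=N$ this is
because the classical highest elements of $\cS_1$ are
$u_{\Lambda_n}\otimes1$ and $u_{\Lambda_n}\otimes0$. For part (i), put
$\mathcal G=\cF^n\cF_{\{n\}}$. We have
$\tilde f_n(u_{\Lambda_n}\otimes0)=u_{\Lambda_n}\otimes\bar n$, and this
is killed by $\tilde f_n$. The other $\tilde f_j$ act on
$u_{\Lambda_n}\otimes B$ through $B$. So
$\mathcal G\{u_{\Lambda_n}\}=u_{\Lambda_n}\otimes B$. By
\eqref{eq:closure}, $\cS_N=\cF^0\mathcal G^N\{u_{\Lambda_n}\}$, which is
the crystal of a $\g$-stable Demazure module.

Section 4 needs no change, and Lemma \ref{lem:fusion} is proved in
Appendix A. In Lemma \ref{lem:vanish}, (ii) is clear. Part (i) holds
because $E_{11}(t^k)-E_{00}(t^k)$ multiplies $\mathbf v$ by
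$\sum_iz_i^k$ for $k\geq1$. Part (iii) is replaced by the following
three facts about $f\in\DD$.
\begin{itemize}
\item The component $\bigwedge^2V\subset V\otimes V$ is divisible by
$z_i-z_{i+1}$, by symmetry.
\item The trivial component of $V\otimes V$ is divisible by
$z_i+z_{i+1}$. Indeed, contraction with the form commutes with
$\mathfrak c$ when $z_{i+1}=-z_i$, and it kills $\mathbf v$.
\item The component $S\subset S\otimes V$ is divisible by $z_N$. Indeed,
at $z_N=0$ the algebra $\mathfrak c$ acts on $S\otimes V$ through $\g$.
\end{itemize}
These suffice for the proof of Proposition \ref{prop:leading}(i), and
the rest of the argument is unchanged.
\end{proof}

\begin{thm}\label{thm:twisted}
The module structures
\[
X_N=S\bigl[-N-\tfrac{2n+1}4\bigr]\otimes V[-N]\otimes\cdots\otimes V[-1]
\]
define a homomorphism $Y(B_n)\to\cY$. The resulting action of $Y(B_n)$
on $\cL(\Lambda_n)$ extends that of $B_n$ and preserves the energy. The
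summands $\cL_{\vec h}$ are irreducible and pairwise inequivalent under
it, and have the characters $s^{\rm L}_{\kappa(\vec h)}$.
\end{thm}

\begin{proof}
On the two components of $S\otimes V$ the eigenvalues of $\Omega$ are
$1/2$ and $-n$. By \eqref{eq:offdiagonal}, the top component of
$S[c]\otimes V[c']$ is a submodule when $c'-c=(2n+1)/4$. So every
$F_i^m$ is a submodule of $X_N$.

The Casimir element is $2n$ on $V$ and $n(2n+1)/4$ on $S$. The
compression of $1\otimes x$ to the component $S$ is a multiple
$\gamma x$, since $S$ occurs once in $\g\otimes S$. Contracting with a
dual basis of $\g$ gives $\gamma\,n(2n+1)/4=-n+2n$, so
$\gamma=4/(2n+1)$. The quotient of $S[c]\otimes V[c']$ is therefore
$S[c+\gamma(c'-c)]=S[c+1]$. Hence the maps $p$ are $Y(B_n)$-linear, and
we obtain a homomorphism to $\cY$.

It remains to count the dominant $\ell$-weights of $X_N$. The
$\ell$-weights of $V[-i]$ \cite{FR} are the $[a]_i$ of \eqref{eq:box}
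for $1\leq a<n$, together with
\begin{align*}
[n]_i&=Y_{n,\,2n-3-4i}\,Y_{n,\,2n-1-4i}\,Y^{-1}_{n-1,\,2n-4i},\\
[0]_i&=Y_{n,\,2n-3-4i}\,Y^{-1}_{n,\,2n+1-4i},\\
[\bar n]_i&=Y_{n-1,\,2n-2-4i}\,Y^{-1}_{n,\,2n-1-4i}\,Y^{-1}_{n,\,2n+1-4i},\\
[\bar a]_i&=Y_{a-1,\,4n-2a-2-4i}\,Y^{-1}_{a,\,4n-2a-4i}\qquad(1\leq a<n).
\end{align*}

We claim that the $\ell$-weights of the spin factor are the products
$\prod_{i>N}[a_i]_i$, where $a_{N+1}a_{N+2}\cdots$ is a strictly
increasing word in $1,\dots,n$ followed by infinitely many $0$'s. The
tail telescopes:
\[
\prod_{i>k}[0]_i=Y^{-1}_{n,\,2n-3-4k}.
\]
The word $1\,2\cdots n\,0\,0\cdots$ gives $Y_{n,\,-4N-2n-1}$, which is
the highest $\ell$-weight. In general the product has $j$th component
$Y_{j,m}$ for some $m$ exactly when the letter $j$ occurs and, if $j<n$,
the letter $j+1$ does not. In that case, replacing $j$ by its successor
multiplies the product by $A_{j,a}^{-1}$, where $a$ is the pole of
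$Y_{j,m}$. By \eqref{eq:lowering}, the same rule generates the
$\ell$-weights of the minuscule module $S$. This proves the claim.

Thus the $\ell$-weights of $X_N$ are the products
$\prod_{i\geq1}[a_i]_i$, with $a_1,\dots,a_N$ arbitrary and the
remaining letters as above. Suppose that such a product is dominant.
Compare the second indices modulo $4$. The factor
$Y^{-1}_{n,\,2n-1-4i}$ of $[\bar n]_i$ could only be cancelled by
$[n]_i$, so $\bar n$ does not occur. For $a<n$, the negative factor of
$[\bar a]_i$ can only be cancelled by $[\overline{a+1}]_{i-1}$. So no
barred letter occurs. For $2\leq a\leq n$ the letter $a$ must be
preceded by $a-1$, and the letter $0$ by $n$ or $0$.

The dominant words are therefore the concatenations of initial segments
of $1\,2\cdots n\,0\,0\cdots$, the last segment being infinite. The
segments after the first may begin at any subset of
$\{2,\dots,N+1\}$, and nowhere else. So there are $2^N=|\Sp_N|$ dominant
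words. Their monomials are distinct. The factors $Y_{a,m}$ with $a<n$
locate the segments of length $a$, and the factors $Y_{n,m}$ with
$m\equiv2n-1\pmod 4$ locate the letters $n$. We conclude as in
Proposition \ref{prop:levelone}.
\end{proof}

\begin{rem}
Conjecture 8.4 of \cite{KKN1} asks for a canonical action with this
decomposition, without defining the word canonical. The action above is
determined by the action of $\mathfrak c$ and the Hermitian form, once
the reverse lexicographic order and the origin of the spectral parameter
are fixed. It involves no choice of bases or of complements. In this
sense Theorem \ref{thm:twisted} proves the conjecture.
\end{rem}

\section{Conclusion}

For the models in \eqref{eq:list}, the local energies are eigenvalues of
commuting operators on the integrable module at every level. Their
degeneracy is accounted for by the algebra $\cY$. A Yangian can take the
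place of $\cY$ in the two level 1 models of \cite{KKN1}. For
$\widehat{sl}_n$ with $n\geq3$ it cannot do so at any higher level, even
for characters.

Our actions are defined through leading coefficients. We have not
expressed them in terms of the currents, and we have not compared the
action in Proposition \ref{prop:levelone} with the operators of
\cite{Sch}. Perfect crystals which are not classically irreducible also
lie outside the argument, since their local energy is not given by a
depth.

\appendix
\section{A proof of Lemma \ref{lem:fusion}}

We follow \cite{FoL}; see also \cite{Ve}. Let $\mathfrak c=\g[t]$ in the
untwisted case. Let $\mu$ be the affine weight of $v_N$. By Mathieu's
theorem \cite{Mat}, the $\mathfrak c$-module $D_N$ has the following
presentation. It is generated by a vector $v$ of weight $\overline\mu$,
which is killed by the imaginary root spaces and satisfies
\begin{equation}\label{eq:relations}
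x_\beta^{\,k_\beta+1}v=0,\qquad
k_\beta=\max\{0,-\langle\mu,\beta^\vee\rangle\},
\end{equation}
for every real root $\beta$ of $\mathfrak c$. Mathieu states this for
the Borel subalgebra. The form above follows by conjugating with the
longest element of the Weyl group of $\g$, as in \cite[Corollary 1]{FoL}.
For $\beta=-\alpha+m\delta$ we have
\[
-\langle\mu,\beta^\vee\rangle
=\frac{2\,((\overline\mu,\alpha)-ml)}{(\alpha,\alpha)},
\]
where $l=1$ in the twisted case.

Choose nonzero numbers $\zeta_1,\dots,\zeta_N$ with distinct squares,
and specialize $z=\zeta$. Then $X_N$ is a tensor product of irreducible
evaluation modules at different points, so it is generated by
$\mathbf v$. Filter it by the degree in $U(\mathfrak c)$, and let
$\operatorname{gr}X_N$ be the associated graded module \cite{FeL}.

We check that the image of $\mathbf v$ satisfies the relations of $D_N$.
The imaginary root vectors act on $\mathbf v$ by scalars, hence by $0$
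in $\operatorname{gr}X_N$. The relations for the roots of $\g$ hold
because $X_N$ is finite-dimensional. Consider the real root vectors of
positive degree. They kill $\mathbf v$, except for the roots
$\beta=-\alpha+m\delta$ of the following two kinds.

(a) In the untwisted case, $(\omega,\alpha)=1$. In the twisted case,
$\alpha=\epsilon_1-\epsilon_a$ with $a\neq1,\bar1$. For $m\leq N$ put
$f=\prod_{i\leq m}(t-\zeta_i)$. Let $y=x_{-\alpha}\otimes f$, or
$y=E_{a1}(f)$ in the twisted case. The term of highest degree in $y$ is
$x_\beta$, and $y$ kills the highest vectors of the factors
$1,\dots,m$. The highest weights of the other factors have the sum
$\lambda_N+(N-m)l\omega$, whose pairing with $\alpha^\vee$ is
$k_\beta$. So $y^{k_\beta+1}\mathbf v=0$. For $m>N$ take
$f=t^{m-N}\prod_{i\leq N}(t-\zeta_i)$; then $y\mathbf v=0$.

(b) In the twisted case, $\alpha=2\epsilon_1$ and $m=2k+1$. Here
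$k_\beta=\max\{0,N-k\}$. For $k\leq N$ take
$y=E_{\bar11}\,t\prod_{i\leq k}(t^2-\zeta_i^2)$. It acts by $0$ on $S$
and on $k$ of the vector factors, and with square $0$ on each of the
others. So $y^{k_\beta+1}\mathbf v=0$. For $k>N$, multiply the element
for $k=N$ by $t^{2(k-N)}$.

Passing to the terms of highest degree gives \eqref{eq:relations}. So
there is a surjection $D_N\to\operatorname{gr}X_N$. It is an
isomorphism, since both spaces have dimension $|\cS_N|$.

For $f\in\DD$ homogeneous of degree $k$, let $\pi(f)$ be the class of
$f(\zeta)$ in the $k$th piece of $\operatorname{gr}X_N\simeq D_N$. Then
$\pi(y\mathbf v)=yv_N$ for all $y\in U(\mathfrak c)$. So $\pi$ is a
surjective homomorphism, and it does not depend on $\zeta$. Let
$\sigma\in R$ be homogeneous of positive degree. The vector
$(\sigma f)(\zeta)=\sigma(\zeta)f(\zeta)$ lies in the $k$th step of the
filtration, so $\pi(\sigma f)=0$. Finally, suppose that the $\pi(f_j)$
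form a basis of $D_N$, with the $f_j$ homogeneous. Then the $f_j(\zeta)$
form a basis of $X_N$. The determinant of the $f_j$ is thus a nonzero
polynomial, and they are independent over $\CC[z]$. \qed

\begin{thebibliography}{99}

\bibitem{ABR} R.~M.~Adin, F.~Brenti and Y.~Roichman,
Descent representations and multivariate statistics,
Trans. Amer. Math. Soc. 357 (2005), 3051--3082.

\bibitem{ANOT} T.~Arakawa, T.~Nakanishi, K.~Oshima and A.~Tsuchiya,
Spectral decomposition of path space in solvable lattice model,
arXiv:q-alg/9507025.

\bibitem{BMRT} M.~Bershtein, E.~Mukhin, L.~Rybnikov and A.~Trufanov,
Athinization of irreducible $\widehat{\mathfrak{gl}}_n$-modules with
dominant highest weights, arXiv:2607.07653.

\bibitem{BS} P.~Bouwknegt and K.~Schoutens,
Spinon decomposition and Yangian structure of $\widehat{sl}_n$ modules,
arXiv:q-alg/9703021.

\bibitem{CP} V.~Chari and A.~Pressley,
Fundamental representations of Yangians and singularities of
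$R$-matrices, J. Reine Angew. Math. 417 (1991), 87--128.

\bibitem{Dr1} V.~G.~Drinfel'd,
Hopf algebras and the quantum Yang--Baxter equation,
Soviet Math. Dokl. 32 (1985), 254--258.

\bibitem{Dr2} V.~G.~Drinfel'd,
A new realization of Yangians and quantized affine algebras,
Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem{DF} I.~Dumanski and E.~Feigin,
Reduced arc schemes for Veronese embeddings and global Demazure modules,
arXiv:1912.07988.

\bibitem{FeL} B.~Feigin and S.~Loktev,
On generalized Kostka polynomials and the quantum Verlinde rule,
Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem{FoL} G.~Fourier and P.~Littelmann,
Weyl modules, Demazure modules, KR-modules, crystals, fusion products
and limit constructions, Adv. Math. 211 (2007), 566--593.

\bibitem{FR} E.~Frenkel and N.~Reshetikhin,
The $q$-characters of representations of quantum affine algebras and
deformations of $W$-algebras, Contemp. Math. 248 (1999), 163--205.

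\bibitem{GS} A.~M.~Garsia and D.~Stanton,
Group actions on Stanley--Reisner rings and invariants of permutation
groups, Adv. Math. 51 (1984), 107--201.

\bibitem{Kac} V.~G.~Kac,
Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press,
1990.

\bibitem{KMN1} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa,
T.~Nakashima and A.~Nakayashiki, Affine crystals and vertex models,
Int. J. Mod. Phys. A 7, Suppl. 1A (1992), 449--484.

\bibitem{KMN2} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa,
T.~Nakashima and A.~Nakayashiki, Perfect crystals of quantum affine Lie
algebras, Duke Math. J. 68 (1992), 499--607.

\bibitem{Ka} M.~Kashiwara,
The crystal base and Littelmann's refined Demazure character formula,
Duke Math. J. 71 (1993), 839--858.

\bibitem{KMPY} M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen and C.~M.~Yung,
Perfect crystals and $q$-deformed Fock spaces,
Selecta Math. 2 (1996), 415--499.

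\bibitem{KKN1} A.~N.~Kirillov, A.~Kuniba and T.~Nakanishi,
Skew Young diagram method in spectral decomposition of integrable
lattice models, arXiv:q-alg/9607027.

\bibitem{KKN2} A.~N.~Kirillov, A.~Kuniba and T.~Nakanishi,
Skew Young diagram method in spectral decomposition of integrable
lattice models II: Higher levels, arXiv:q-alg/9711009.

\bibitem{Kn} H.~Knight,
Spectra of tensor products of finite dimensional representations of
Yangians, J. Algebra 174 (1995), 187--196.

\bibitem{KV} B.~Kriegk and M.~Van den Bergh,
Representations of non-commutative quantum groups, arXiv:1004.4210.

\bibitem{KMOU} A.~Kuniba, K.~C.~Misra, M.~Okado and J.~Uchiyama,
Demazure modules and perfect crystals,
Comm. Math. Phys. 192 (1998), 555--567.

\bibitem{Lu} G.~Lusztig, Introduction to quantum groups,
Birkh\"auser, 1993.

\bibitem{Man} Yu.~I.~Manin,
Quantum groups and non-commutative geometry, CRM, Montr\'eal, 1988.

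\bibitem{Mat} O.~Mathieu,
Construction d'un groupe de Kac--Moody et applications,
Compositio Math. 69 (1989), 37--60.

\bibitem{MY} E.~Mukhin and C.~A.~S.~Young,
Path description of type B $q$-characters, arXiv:1103.5873.

\bibitem{ST} A.~Schilling and P.~Tingley,
Demazure crystals, Kirillov--Reshetikhin crystals, and the energy
function, arXiv:1104.2359.

\bibitem{Sch} K.~Schoutens,
Yangian symmetry in conformal field theory,
Phys. Lett. B 331 (1994), 335--341.

\bibitem{Ta} K.~Takemura,
The decomposition of level-1 irreducible highest weight modules with
respect to the level-0 actions of the quantum affine algebra
$U'_q(\widehat{sl}_n)$, arXiv:q-alg/9706011.

\bibitem{U1} D.~Uglov,
Symmetric functions and the Yangian decomposition of the Fock and basic
modules of the affine Lie algebra $\widehat{sl}_N$, arXiv:q-alg/9705010.

\bibitem{U2} D.~Uglov,
Yangian actions on higher level irreducible integrable modules of
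$\widehat{gl}_N$, arXiv:math/9802048.

\bibitem{Ve} R.~Venkatesh,
Fusion product structure of Demazure modules, arXiv:1311.2224.

\end{thebibliography}

\end{document}
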